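\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{\bf\Large On components of algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an algebraic set in $n$-dimensional space, defined by any number of equations of degree at most $k$, has irreducible components of at most $n-\alpha_k(n)+9$ different dimensions, and that $n-\alpha_k(n)+1$ different dimensions can occur. Here $\alpha_2,\alpha_3,\dots$ is the inverse Ackermann hierarchy $\log,\log_*,\dots$. The case of squarefree monomial equations is the problem of Moon, Moser and Erd\H{o}s on clique sizes in graphs and hypergraphs. In characteristic zero and for $k\ge3$, we also prove an asymptotically sharp version that covers embedded components and singularities.
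\end{abstract}

\section{Introduction}
Let $K$ be an algebraically closed field and let $k\ge 2$. An algebraic set $X\subseteq K^n$ is \emph{defined in degree $k$} if it is the common zero set of a family of polynomials of degree at most $k$. The family may be arbitrarily large. A \emph{component} of $X$ is a maximal irreducible closed subset of $X$. We write $G(n,k)$ for the largest number of different dimensions that the components of such a set can have. The field is omitted from the notation, as our bounds do not depend on it.

For monomial equations this is a classical extremal problem. Given a $k$-uniform hypergraph on $n$ vertices, impose the equation $\prod_{v\in e}x_v=0$ for each $k$-set $e$ that is not an edge. The components are then the coordinate subspaces spanned by the cliques, that is, by the maximal complete vertex sets. So $g(n,k)\le G(n,k)$, where $g(n,k)$ is the maximum number of clique sizes in such a hypergraph. Moon and Moser \cite{MM} proved that $g(n,2)\le n-\lfloor\log n\rfloor$ (all logarithms have base $2$). After an improvement of their construction by Erd\H{o}s \cite{Er}, Spencer \cite{Sp} obtained
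\[
g(n,2)=n-\log n+O(1).
\]
Erd\H{o}s asked whether $n-g(n,3)$ is bounded (see \cite{Bl}). Gao \cite{Gao} showed that it is not, and that $n-g(n,k)\to\infty$ for every $k\ge3$. To describe the rate, define functions on the nonnegative integers by
\[
A_2(x)=2^x,\qquad A_{k+1}(0)=1,\qquad A_{k+1}(x+1)=A_k(A_{k+1}(x)),
\]
and let $\alpha_k(n)=\min\{x: A_k(x)\ge n\}$. Thus $\alpha_2(n)=\lceil\log n\rceil$, and $\alpha_3$ is the iterated logarithm. Extending a result of Yang and Zhang for $k=3$, Yang, Yu and Zhang \cite{YYZ} proved for every fixed $k\ge3$ that
\[
g(n,k)=n-\Theta_k(\alpha_k(n)).
\]

These proofs classify cliques by their intersections with small vertex sets, so they are tied to coordinate subspaces. We are not aware of an earlier result that excludes $G(n,k)=n$ for a fixed $k\ge 2$ and large $n$. B\'ezout's inequality allows $k^c$ components of codimension $c$, and the uniform bounds of Ananyan and Hochster \cite{AH} require a bounded number of equations. In this paper we show that the degree of the equations alone forces dimensions to be missing, and we determine how many, up to an absolute additive constant.

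\begin{theorem}\label{thm: main}
For every algebraically closed field and all integers $n,k\ge2$,
\[
n-\alpha_k(n)+1\le G(n,k)\le n-\alpha_k(n)+9 .
\]
For $k=2$, the constant $9$ can be replaced by $3$.
\end{theorem}

Thus the Moon--Moser bound holds, up to an additive constant, for every intersection of quadrics. Since the error term is independent of $k$, we can also let the degree grow. Let $\alpha(n)=\min\{k\ge2:A_k(3)\ge n\}$ be the inverse Ackermann function.

\begin{corollary}\label{cor: all}
For $n\ge 9$, the least $k$ such that some algebraic set in $K^n$ defined in degree $k$ has a component of each dimension $0,1,\dots,n-1$ lies between $\alpha(n)-2$ and $\alpha(n)+1$.
\end{corollary}

Our second theorem gives a structural reason for the missing dimensions. Let $X$ be a closed subscheme of $\Aff^n$. Call $c\in\{1,\dots,n\}$ \emph{idle} for $X$ if there are an integer $m<c$, a polynomial map $\pi:\Aff^n\to\Aff^m$, a closed subscheme $Y\subseteq\Aff^m$ and a closed set $W\subseteq \Aff^n$ of codimension greater than $c$ such that
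\[
\text{outside $W$, the map $\pi$ is smooth and $X=\pi^{-1}(Y)$ as schemes.}
\]
The empty set has infinite codimension. Informally, everything that $X$ does in codimension $c$ already happens in fewer than $c$ variables. If $c$ is idle and $\mathfrak a$ is the ideal of $X$, then no component of $X$ or of its singular locus has codimension $c$. Moreover, no prime of height $c$ is associated to any power of $\mathfrak a$, or to any local cohomology module $H^i_{\mathfrak a}(K[x_1,\dots,x_n])$ (see Fact~\ref{fact: idle}).

\begin{theorem}\label{thm: idle}
Let $n,k\ge2$ and suppose that $K$ has characteristic zero or greater than $k$. Let $X\subseteq\Aff^n$ be a closed subscheme whose ideal is generated by polynomials of degree at most $k$. If $k\ge3$, then at least
\[
\alpha_k(n)-\alpha_k(\alpha_k(n))-7
\]
values are idle for $X$. If $k=2$, then at least $(\frac13-o(1))\log n$ values are idle.
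\end{theorem}

The examples for Theorem~\ref{thm: main} have fewer than $\alpha_k(n)$ idle values. So Theorem~\ref{thm: idle} is asymptotically sharp for $k\ge3$, and sharp up to a constant factor for $k=2$.

In both proofs we approximate the ideal from above, by keeping the equations of degree at most $k$ that hold on its components of small codimension. As more components are admitted, the numbers of generators in the successive degrees decrease lexicographically. This descent takes the place of Gao's layered tree. To control it we count generators with Buchberger's algorithm. That idea is due to Caviglia and De Stefani \cite{CD}, who bounded the number of generators of a given degree of a radical ideal in terms of the largest height of its minimal primes. We also need a bound that is linear in the height, namely Lemma~\ref{lem: gen}(b). Our examples are general affine sections of a simple form of the selector construction in \cite{YYZ}.

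\section{Proof of Theorem~\ref{thm: main}}
Write $[n]=\{1,\dots,n\}$, and write $F^{(b)}$ for the $b$-th iterate of a function $F$. Throughout, $k\ge2$,
\[
\kappa=2^{k-1}\qquad\text{and}\qquad E=8\kappa .
\]
Induction on $k$ gives $A_k(1)=2$, $A_k(2)=4$, $A_k(x+1)\ge2A_k(x)$ and $A_k(x)\ge2^x$. For $k\ge3$ we also have
\begin{equation}\label{eq: A}
A_k(x+1)\ge2^{A_k(x)}\qquad\text{and}\qquad A_k(4)\ge2^{k+13}.
\end{equation}
The last inequality follows from $A_3(4)=2^{16}$ and $A_{k+1}(4)\ge A_k(8)\ge 2A_k(4)$.

We let $S$ denote a standard graded polynomial ring over $K$ in $N$ variables. For a homogeneous ideal $J$, let $J_d$ be its part of degree $d$, let $\mu_d(J)=\dim J_d/S_1J_{d-1}$ be the number of its minimal generators of degree $d$, and let $\mu(J)=\sum_d\mu_d(J)$. The associated primes of $J$ are those of $S/J$.

We begin with the combinatorial object that both proofs will produce.

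\begin{definition}[$k$-descent]\label{def: descent}
A $k$-descent is a sequence $(w^0,s_0),\dots,(w^t,s_t)$, with vectors $w^i\in\mathbb Z_{\ge0}^{k-1}$ and integers $s_i\ge2$, that has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $w^i_j\le s_i$ for all $i$ and all $2\le j\le k-1$.
\item For each $i<t$, the vector $w^{i+1}$ is lexicographically smaller than $w^i$.
\item If $j$ is the first coordinate in which $w^i$ and $w^{i+1}$ differ and $\delta=w^i_j-w^{i+1}_j$, then
\[
s_{i+1}\le 8^{\delta}s_i\quad\text{if } j=k-1,\qquad s_{i+1}\le s_i^{E^{\delta}}\quad\text{if } j<k-1 .
\]
\end{enumerate}
\end{definition}

Ackermann-type bounds for controlled decreasing sequences are well known (see \cite{FFSS}). In the next lemma, each unit of the first coordinate adds just one to the argument of $A_k$, and the remaining constant is independent of $k$.

\begin{lemma}\label{lem: descent}
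Let $k\ge3$ and $y\ge2$ be integers. Every $k$-descent with $s_0\le y^E$ satisfies
\[
s_t\le A_k\bigl(w^0_1+\alpha_k(y)+6\bigr).
\]
\end{lemma}
\begin{proof}
Define increasing functions on the integers $s\ge2$ by
\[
B_2(s)=16^s,\qquad \Phi_r(s)=B_r(s^E),\qquad B_{r+1}(s)=\Phi_r^{(s+1)}(s)\qquad(r\ge2).
\]
We have $B_r(s)\ge s$, and so $\Phi_r(s)\ge\max\{s^E,B_r(s)\}$.

\begin{claim}\label{claim: pieces}
For $2\le r\le k-1$, every $k$-descent satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item If only the last $r-1$ coordinates change, then $s_t\le B_r(s_0)$.
\item If only the last $r$ coordinates change and $b=w^0_{k-r}$, then $s_t\le\Phi_r^{(b+1)}(s_0)$.
\end{enumerate}
\end{claim}
\begin{poc}
For $r=2$, part (a) holds because the last coordinate drops by at most $s_0$ in total, which gives $s_t\le 8^{s_0}s_0\le 16^{s_0}$.

Assume (a) for some $r$. To prove (b), cut the descent at the steps where coordinate $k-r$ drops. Part (a) applies to each piece, so the first piece ends with a value at most $\Phi_r(s_0)$. A drop by $\delta$, together with the piece that follows it, takes a value $s$ to at most
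\[
B_r\bigl(s^{E^\delta}\bigr)=\Phi_r\bigl(s^{E^{\delta-1}}\bigr)\le\Phi_r^{(\delta)}(s).
\]
The drops add up to at most $b$, which proves (b). If $r\le k-2$, then $b\le s_0$ by Condition (1), so (b) for $r$ gives (a) for $r+1$.
\end{poc}

\begin{claim}\label{claim: compare}
Let $r,s\ge2$. Then $\Phi_r(s)^{2E}\le A_r(s^{2E})$. Consequently, if $s^{2E}\le A_{r+1}(x)$, then $\bigl(\Phi_r^{(b)}(s)\bigr)^{2E}\le A_{r+1}(x+b)$ for all $b\ge0$.
\end{claim}
\begin{poc}
The second assertion follows by iterating the first, since $A_r^{(b)}(A_{r+1}(x))=A_{r+1}(x+b)$. We prove the first by induction on $r$. Put $u=s^E$, so that $u\ge 2^E\ge8E$. For $r=2$ we have $\Phi_2(s)^{2E}=2^{8Eu}\le A_2(u^2)$. For the inductive step, $u^{2E}\le2^{2Eu}\le A_{r+1}(2Eu)$, and hence
\[
\Phi_{r+1}(s)^{2E}=\bigl(\Phi_r^{(u+1)}(u)\bigr)^{2E}\le A_{r+1}(2Eu+u+1)\le A_{r+1}(u^2).\qedhere
\]
\end{poc}

Let $M=A_k(\alpha_k(y)+3)$. Then $M\ge y$. As $\alpha_k(y)\ge1$, \eqref{eq: A} gives $M\ge2^{k+13}$, and so $2E^2\le M^2$. Using \eqref{eq: A} again,
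\[
s_0^{2E}\le M^{M^2}\le2^{M^3}\le2^{2^M}\le A_k(\alpha_k(y)+5).
\]
The lemma follows from Claims~\ref{claim: pieces}(b) and~\ref{claim: compare} with $r=k-1$.
\end{proof}

The next lemma supplies the two growth rates in Condition (3). For radical ideals, a bound of the same kind as (a) is proved in \cite{CD}.

\begin{lemma}\label{lem: gen}
Let $Q\subsetneq S$ be a homogeneous ideal whose associated primes all have height at most $c$, and let $e=c-\mu_1(Q)\ge 0$.
\begin{enumerate}[label=(\alph*)]
\item We have $\mu_2(Q)+\dots+\mu_k(Q)\le(e+1)^{\kappa}$. In particular, $\mu_1(Q)+\dots+\mu_k(Q)\le(c+1)^\kappa$.
\item Let $d\ge1$, and let $U\subseteq S_d$ be a subspace of dimension $\delta$ with $U\cap Q=0$. Then
\[
\dim\frac{Q\cap(S_1Q_d+S_1U)}{S_1Q_d}\le\delta e+\binom{\delta}{2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L\subseteq S_1$ be a general subspace of dimension $\max\{N-c,0\}$, and let $T=K[L]$. Every associated prime $P$ of $Q$ has $\dim S/P\ge\dim L$, so $P\cap T=0$ by Noether normalization. Hence $S/Q$ is a torsion-free $T$-module. Each of its finitely generated graded submodules therefore embeds, preserving degrees, in a graded free $T$-module of finite rank. After fixing such an embedding and a monomial order, we may speak of leading monomials. Write
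\[
S_1=Q_1\oplus L\oplus V,\qquad\text{where }\dim V\le e .
\]

(a) Fix a basis of $V$, and let $\Gamma_d$ be the set of monomials of degree at most $d$ in this basis. Let $F\subseteq S$ be the free $T$-module with basis $\Gamma_k$. Apply Buchberger's algorithm to the image of $F$ in $S/Q$, one degree at a time. In degree $d$ we successively reduce the images of the members of $\Gamma_k$ of degree $d$ and the S-pairs of degree $d$, and we keep the nonzero remainders. No leading monomial of a kept element divides another. So an S-pair has larger degree than both elements that form it.

Let $b_d$ be the number of kept elements of degree at most $d$, and for $1\le d\le k$ put
\[
q_d=|\Gamma_d|+\binom{b_{d-1}}{2}.
\]
Then $b_d\le q_d$. Since $b_0=1$, we have $q_1\le e+1$. For $d\ge2$, each member of $\Gamma_d$ is a product of two members of $\Gamma_{d-1}$, so
\[
q_d\le\binom{q_{d-1}+1}{2}+\binom{q_{d-1}}{2}=q_{d-1}^2 .
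\]
Thus $q_k\le(e+1)^\kappa$.

By Schreyer's theorem \cite[Theorem 15.10]{Ei}, the relations among the elements of a Gr\"obner basis are generated by one relation for each S-pair, of the same degree as that pair. Add one relation for each member of $\Gamma_k$, expressing its image in the Gr\"obner basis. Substituting a homogeneous preimage in $F$ for each basis element turns these relations into generators of the $T$-module $Q\cap F$. At most $q_k$ of them have degree at most $k$. For $d\le k$ we have $S_d=F_d+Q_1S_{d-1}$, and hence $Q_d=(Q\cap F)_d+Q_1S_{d-1}$. So these generators, together with $Q_1$, generate $Q$ up to degree $k$. This proves (a).

(b) Consider the $T$-submodule of $S/Q$ generated by $U$. Since $U\cap Q=0$, there is a basis $u_1,\dots,u_\delta$ of $U$ whose images have distinct leading monomials. Multiply each $u_i$ by each variable of $T$. For a fixed $i$, these products have distinct leading monomials. For $i\ne i'$, at most one leading monomial arises from both $u_i$ and $u_{i'}$. So the image of $L\otimes U$ in $S/Q$ has dimension at least $\delta\dim L-\binom\delta2$, and the kernel of the multiplication map $(L\oplus V)\otimes U\to S/Q$ has dimension at most $\delta e+\binom\delta2$. As $Q_1U\subseteq S_1Q_d$, this kernel maps onto the quotient in (b).
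\end{proof}

Let $I$ be a nonzero proper homogeneous ideal generated in degrees at most $k$. For $c\ge\hgt I$, let $Q(c)$ be the intersection of those primary components of $I$ whose primes have height at most $c$. This is a homogeneous ideal, independent of the primary decomposition. Define
\[
J(c)=\text{the ideal generated by the forms of degree at most $k$ in $Q(c)$}.
\]
Then $I\subseteq J(c)\subseteq Q(c)$, so $I$ and $J(c)$ agree outside a closed cone of codimension greater than $c$. Also $J(c')\subseteq J(c)$ for $c'\ge c$, and Lemma~\ref{lem: gen}(a) bounds the number of generators of $J(c)$. The following fact compares two of these ideals.

\begin{fact}\label{fact: step}
Let $c\le c'$, and suppose that $J=J(c)$ and $J'=J(c')$ are different. Let $j\le k$ be the least degree in which they differ. Then $\mu_d(J')=\mu_d(J)$ for $d<j$, and $\delta=\mu_j(J)-\mu_j(J')$ is positive. If $j=k-1$, then
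\[
\mu_k(J')\le\mu_k(J)+\delta\bigl(c'-\mu_1(J')\bigr)+\binom\delta2 .
\]
\end{fact}
\begin{proof}
The ideals agree below degree $j$, so $\delta=\dim J_j/J'_j>0$. Let $j=k-1$ and write $J_{k-1}=J'_{k-1}\oplus U$. The space $S_1J'_{k-1}+S_1U$ has codimension $\mu_k(J)$ in $J_k$. Its intersection with $J'_k$ therefore has codimension at most $\mu_k(J)$ in $J'_k$. Now apply Lemma~\ref{lem: gen}(b) to $Q(c')$ and $U$.
\end{proof}

For the lower bound we use the following form of the construction in \cite{YYZ}. A transversal of a family of sets is a set that meets all its members, and minimality refers to inclusion.

\begin{lemma}\label{lem: construction}
For $k\ge2$ and $C\ge1$, there is a finite family of sets of size at most $k$ that has a minimal transversal of every size from $C$ to $A_k(C)$. For $k\ge3$, the range can be extended to $A_k(C+1)$.
\end{lemma}
\begin{proof}
Given nonempty families $\cF_1,\dots,\cF_C$ on disjoint ground sets, take new vertices $v_1,\dots,v_C$ and let $\cF=\{e\cup\{v_i\}: i\in[C],\ e\in\cF_i\}$. The minimal transversals of $\cF$ are obtained by choosing, for each $i$, either $\{v_i\}$ or a minimal transversal of $\cF_i$.

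For $k=2$, let $\cF_i$ consist of $2^{i-1}+1$ singletons. Binary expansions give all sizes from $C$ to $C+2^C-1$. For $k\ge3$, use induction to choose $\cF_i$ with members of size at most $k-1$ and with minimal transversals of all sizes from $A_k(i)$ to $A_{k-1}(A_k(i))=A_k(i+1)$. Choosing $\{v_i\}$ for all $i$ gives size $C$. Choosing it for all but one $i$ gives every size from $C+1$ to $C-1+A_k(C+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
For the lower bound, take the family $\cF$ of Lemma~\ref{lem: construction} with $C=\alpha_k(n)$. To each vertex $v$ assign an affine-linear function $\ell_v$ on $K^n$, in general position: any $r\le n$ of them vanish on a flat of codimension $r$, and no $n+1$ have a common zero. Impose the equations
\begin{equation}\label{eq: example}
\prod_{v\in e}\ell_v=0\qquad(e\in\cF).
\end{equation}
The solution set is the union of the flats $\{\ell_v=0\text{ for all }v\in \tau\}$, where $\tau$ runs over the minimal transversals of size at most $n$. By general position, none of these flats contains another. So they are the components, and all codimensions from $\alpha_k(n)$ to $n$ occur.

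For the upper bound, let $X\subseteq K^n$ be defined in degree $k$. We may assume that $X$ is neither empty nor $K^n$. Homogenize its equations, and let $I\subseteq S=K[x_0,\dots,x_n]$ be the ideal generated by the resulting forms. The part of the zero set of $I$ where $x_0\neq0$ is isomorphic to $X\times K^*$. Hence a component of $X$ of codimension $c$ gives a minimal prime of $I$ of height $c$.

Let $H$ be the set of integers in $[n]$ that are heights of minimal primes of $I$. Let $c_0=\min H=\hgt I$, and let $b$ be the number of integers in $\{c_0,\dots,n\}\setminus H$. Then
\begin{equation}\label{eq: H}
|H|=n+1-(c_0+b),
\end{equation}
so it suffices to bound $n$ in terms of $c_0+b$.

We choose $c_0,c_1,\dots,c_t\in H$ as follows. Given $c_i$, put $J^i=J(c_i)$, $m_i=\mu(J^i)$ and $a_i=\mu_1(J^i)$.
\begin{itemize}
\item If $m_i+b\ge n$, stop and set $t=i$.
\item Otherwise choose $c_{i+1}\in H$ with $m_i<c_{i+1}\le m_i+b+1$.
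\end{itemize}
A minimal prime of $I$ of height $c_i$ is also minimal over $J^i$, so Krull's height theorem gives $c_i\le m_i$. Thus $c_{i+1}$ exists by the definition of $b$. It exceeds $c_i$, so the process stops. Define
\[
w^i=\bigl(\mu_1(J^i),\dots,\mu_{k-1}(J^i)\bigr),\qquad s_i=m_i-a_i+b+3 .
\]

\begin{claim}\label{claim: is descent}
The pairs $(w^i,s_i)$ form a $k$-descent. Moreover, Condition (3) holds with $2^\delta$ in place of $8^\delta$.
\end{claim}
\begin{poc}
Condition (1) is immediate. Since $m_{i+1}\ge c_{i+1}>m_i$, the ideals $J^i$ and $J^{i+1}$ are different. Let $j$ and $\delta$ be as in Fact~\ref{fact: step}. If $j=k$, then $m_{i+1}<m_i$, which is false. So $j\le k-1$ and Condition (2) holds.

The difference $a_i-a_{i+1}$ is $\delta$ if $j=1$ and is zero otherwise. Therefore
\[
c_{i+1}-a_{i+1}\le m_i+b+1-a_{i+1}\le s_i+\delta-2 .
\]
If $j=k-1$, then Fact~\ref{fact: step} and $s_i\ge3$ give
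\[
s_{i+1}\le s_i+\delta(s_i+\delta-2)+\binom\delta2\le(1+\delta)s_i+3\binom\delta2\le2^\delta s_i .
\]
If $j<k-1$, then Lemma~\ref{lem: gen}(a) gives
\[
s_{i+1}\le(s_i+\delta-1)^\kappa+b+3\le s_i^{\delta\kappa}+s_i\le s_i^{E^\delta}.\qedhere
\]
\end{poc}

Put $y=c_0-a_0+b+2\ge2$. By Lemma~\ref{lem: gen}(a) and the stopping rule,
\[
s_0\le(c_0-a_0+1)^\kappa+b+3\le(y-1)^\kappa+3\qquad\text{and}\qquad n\le a_t+s_t .
\]
If $k=2$, then $s_0\le (y-1)^2+3\le2^y$, and $2^{a_i}s_i$ is nonincreasing by Claim~\ref{claim: is descent}. Hence
\[
n\le2^{a_t}s_t\le2^{a_0+y}=2^{c_0+b+2},
\]
and \eqref{eq: H} gives $|H|\le n-\alpha_2(n)+3$.

If $k\ge3$, then $s_0\le y^E$ and $\alpha_k(y)\le y-1$. Lemma~\ref{lem: descent} yields $s_t\le A_k(a_0+y+5)=A_k(c_0+b+7)$. Since $a_t\le a_0\le c_0$, we obtain
\[
n\le2A_k(c_0+b+7)\le A_k(c_0+b+8),
\]
and \eqref{eq: H} gives $|H|\le n-\alpha_k(n)+9$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: all}]
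Suppose that all $n$ dimensions occur in degree $k$. Clearly $k\ge2$, and Theorem~\ref{thm: main} gives $\alpha_k(n)\le9$. Since $A_{k+1}(3)=A_k(4)\ge16$,
\[
n\le A_k(9)\le A_k(A_{k+1}(3))=A_{k+1}(4)=A_{k+2}(3),
\]
so $k\ge\alpha(n)-2$. Conversely, let $k=\alpha(n)$, which is at least $3$. Lemma~\ref{lem: construction} with $C=2$ gives minimal transversals of all sizes from $2$ to $n$. Adding one new vertex to every member of the family keeps these minimal transversals and creates one of size $1$. The equations \eqref{eq: example} for the new family have degree at most $k+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm: idle}}
We first verify the properties of idle values stated in the introduction.

\begin{fact}\label{fact: idle}
Let $\mathfrak a\subseteq R=K[x_1,\dots,x_n]$ be the ideal of $X$, let $c$ be idle for $X$, and let $P$ be a prime of height $c$. Then $P$ is not associated to $R/\mathfrak a^r$ for any $r$, or to $H^i_{\mathfrak a}(R)$ for any $i$. It defines no component of $X$ or of the singular locus of $X$.
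\end{fact}
\begin{proof}
Let $\pi,Y,W,m$ be as in the definition, let $B$ be the coordinate ring of $\Aff^m$, and let $\mathfrak p$ be the preimage of $P$ in $B$. The point $P$ lies outside $W$, so $B_{\mathfrak p}\to R_P$ is flat and its closed fibre is regular of dimension at least $c-m\ge1$. Choose $f\in PR_P$ with nonzero image in this fibre. By the local criterion for flatness \cite[Corollary to Theorem 22.5]{Ma}, $f$ is a nonzerodivisor and $R_P/(f)$ is flat over $B_{\mathfrak p}$. Hence $f$ acts injectively on $M\otimes_BR_P$ for every $B$-module $M$, and $PR_P$ is not associated to such a module. Powers of ideals, local cohomology and reduced singular loci commute with smooth pullback. So the localizations at $P$ of $R/\mathfrak a^r$, of $H^i_{\mathfrak a}(R)$ and of the coordinate ring of the singular locus all have this form.
\end{proof}

For the rest of this section, $K$ has characteristic zero or greater than $k$. For a finite set $Z$ of forms, let $Z_d$ be the set of its members of degree $d$. Let $\Sigma(Z)\subseteq K^N$ be the closed cone on which the gradients of the members of $Z$ are linearly dependent.

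When $\Sigma(Z)$ is large, one member of $Z$ can be traded for a few forms of lower degree. This principle goes back to Schmidt \cite{Sc} and is central in \cite{AH}. The bound that we need follows from Lemma~\ref{lem: gen}.

\begin{lemma}\label{lem: trade}
Let $Z$ consist of $m\ge1$ linearly independent forms with degrees in $[k]$, and suppose that $\codim\Sigma(Z)\le c$. Then there are $d\ge2$, a form $z\in Z_d$ and a set $Z^+$ of forms with degrees in $[d-1]$ such that $z\in K[(Z\setminus\{z\})\cup Z^+]$ and $|Z^+|\le2(c+m)^\kappa$. If $d=2$, then we can take $|Z^+|\le2(c+m)$.
\end{lemma}
\begin{proof}
Write $Z=\{z_1,\dots,z_m\}$. The set of pairs $(\lambda,\xi)\in\mathbb P^{m-1}\times K^N$ with $\sum_i\lambda_i\nabla z_i(\xi)=0$ projects onto $\Sigma(Z)$. So one of its fibres over $\mathbb P^{m-1}$ is nonempty and has codimension at most $c+m-1$ in $K^N$. For this $\lambda$, the partial derivatives of $\tilde f=\sum_i\lambda_iz_i$ generate a proper ideal of height at most $c+m-1$. The polynomial $\tilde f$ is nonconstant and has a critical point, so its degree $d$ is at least $2$. Its top-degree part $f$ is a nonzero linear combination of $Z_d$.

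Passing from an ideal to its ideal of top-degree forms preserves the height. Each partial derivative of $f$ is either zero or the top-degree form of the corresponding derivative of $\tilde f$. So the partial derivatives of $f$ lie in a homogeneous prime $P$ of height at most $c+m-1$. Since $d\neq0$ in $K$, Euler's identity gives $f\in S_1P_{d-1}$. Thus $f=\sum_i p_iq_i$, where the $p_i$ are minimal generators of $P$ of degree less than $d$ and the $q_i$ are forms of the complementary degrees. There are at most $(c+m)^\kappa$ terms by Lemma~\ref{lem: gen}(a), and at most $\hgt P$ terms if $d=2$. Let $Z^+$ consist of the $p_i$ and $q_i$, and let $z$ be a member of $Z_d$ that occurs in $f$.
\end{proof}

We now run these trades and the descent of the ideals $J(c)$ together, and measure both by a single vector.

\begin{proof}[Proof of Theorem~\ref{thm: idle}]
Let $D$ be the number of idle values. If $X$ is empty or equal to $\Aff^n$, then $D=n$ and we are done. Otherwise let $I\subseteq S=K[x_0,\dots,x_n]$ be generated by the homogenizations of the given generators, and put $c_0=\hgt I$. Every positive $c<\codim X$ is idle, as we may take $m=0$, $Y=\emptyset$ and $W=X$. So $c_0\le\codim X\le D+1$.

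A \emph{state} is a pair $(c,Z)$ such that
\begin{itemize}
\item $c\ge c_0$, and $Z$ is a linearly independent set of forms with degrees in $[k]$ that contains $x_0$;
\item $J(c)$ is generated by forms lying in the subalgebra $K[Z]$.
\end{itemize}
To a state we attach
\[
w_j=\mu_j(J(c))+|Z_{k+1-j}|\quad(j\in[k-1]),\qquad s=\max\{c,|Z|\}+\mu(J(c))+D+2 .
\]
Note that $s\ge4$ and $w_j\le s$ for all $j$. Whenever we add forms to $Z$, we skip those in the span of the forms already present.

\begin{claim}\label{claim: start}
There is a state with $w_1\le D+1$ and $s\le(D+2)^E$.
\end{claim}
\begin{poc}
Put $y=D+2\ge c_0+1$ and $a=\mu_1(J(c_0))\le c_0$. Start with a minimal homogeneous generating set $Z$ of $J(c_0)$. It has at most $y^\kappa$ members by Lemma~\ref{lem: gen}(a).

While $a+|Z_k|>c_0$, take the $a$ original linear forms and $c_0+1-a$ members of $Z_k$. These $c_0+1$ forms are all original generators, so they vanish on a variety of codimension $c_0$, and their gradients are dependent along it. By Lemma~\ref{lem: trade}, we can replace one member of $Z_k$ by at most $2(2y)^\kappa$ forms of lower degree without making $K[Z]$ smaller.

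At the end, add $x_0$ to $Z$, exchanging it for a linear form if it is already in the span. Then $(c_0,Z)$ is a state with $w_1\le c_0$ and
\[
s\le 2y^\kappa(2y)^\kappa+1+y^\kappa+y\le y^{3\kappa+2}\le y^E.\qedhere
\]
\end{poc}

\begin{claim}\label{claim: move}
For every state with $s<n$, there is another state, with data $(w',s')$, such that $(w,s),(w',s')$ is a $k$-descent.
\end{claim}
\begin{poc}
Let $(c,Z)$ be the state and put $h=\max\{c,|Z|\}$. As $h+D+1<s<n$, there is a value $c'\in[n]$ that is not idle and satisfies $h<c'\le h+D+1$. Put $J=J(c)$ and $J'=J(c')$.

\medskip\noindent\emph{Case 1: $\codim\Sigma(Z)\le c'$.}
Apply Lemma~\ref{lem: trade}, replace $z$ by $Z^+$, and keep $c$. This gives a state. The coordinate $w_{k+1-d}$ drops by one and the earlier coordinates are unchanged. Since $c'+|Z|\le2s$, we have $s'\le5s$ if $d=2$, and $s'\le s+2(2s)^\kappa\le s^E$ in general. So Conditions (2) and (3) hold.

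\medskip\noindent\emph{Case 2: $\codim\Sigma(Z)>c'$.}
We first show that $J'$ is not generated by forms in $K[Z]$. Suppose that it is. Identify $\Aff^n$ with the hyperplane $x_0=1$, and let $\pi:\Aff^n\to\Aff^{|Z|-1}$ be given by $Z\setminus\{x_0\}$. The generators of $J'$, written as polynomials in $Z$, define a subscheme $Y$ of the target after we set $x_0=1$. The union of $\Sigma(Z)$ and the support of $J'/I$ is a closed cone of codimension greater than $c'$. Its intersection $W$ with $\Aff^n$ therefore has codimension greater than $c'$ in $\Aff^n$. Outside $W$, the map $\pi$ is smooth and $X=\pi^{-1}(Y)$. Thus $c'$ is idle, a contradiction.

In particular $J'\ne J$. Let $j$ and $\delta$ be as in Fact~\ref{fact: step}, and let $\Gamma\subseteq K[Z]$ be a minimal homogeneous generating set of $J$. We have $S_1J_{j-1}\subseteq J'_j\subseteq J_j$. So, after a linear change of the members of $\Gamma$ of degree $j$, the ideal $J'$ is generated up to degree $j$ by a set $\Gamma'$ that consists of all members of $\Gamma$ of degree less than $j$ and all but $\delta$ of those of degree $j$. If $j=k$, then $\Gamma'$ generates $J'$, which we have excluded. Hence $j\le k-1$.

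Modulo the ideal generated by $\Gamma'$, each minimal generator of $J'$ of degree greater than $j$ can be replaced by a form
\[
\sum_{\gamma\in\Gamma\setminus\Gamma'}p_\gamma\gamma,
\]
where the $p_\gamma$ are forms of degree at most $k-j$. Add all the nonconstant $p_\gamma$ to $Z$, obtaining $Z'$. Then $(c',Z')$ is a state. No form of degree at least $k+1-j$ has been added, so $w_j$ drops by $\delta$ and the earlier coordinates are unchanged.

It remains to bound $s'$. Since $|Z|<c'<s$, we have
\[
s'\le2s+|Z'\setminus Z|+\mu(J').
\]
Lemma~\ref{lem: gen}(a) gives $\mu(J')\le s^\kappa$, and $|Z'\setminus Z|\le|\Gamma|\,\mu(J')\le s^{\kappa+1}$. Thus $s'\le s^{\kappa+2}\le s^E$. If $j=k-1$, then Fact~\ref{fact: step} gives
\[
\mu(J')\le s+\delta s+\binom\delta2\le2^\delta s .
\]
In this case only the $\delta$ members of $\Gamma\setminus\Gamma'$ of degree $k-1$ have nonconstant coefficients, so $|Z'\setminus Z|\le\delta\mu(J')$. Therefore $s'\le(2+(\delta+1)2^\delta)s\le8^\delta s$.
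\end{poc}

Start from the state in Claim~\ref{claim: start}, and apply Claim~\ref{claim: move} as long as $s<n$. The lexicographic order on $\mathbb Z_{\ge0}^{k-1}$ is a well-order, so we obtain a $k$-descent that ends with $s_t\ge n$.

If $k=2$, then $n\le8^{D+1}(D+2)^{16}$, and so $D\ge(\frac13-o(1))\log n$. If $k\ge3$, then Lemma~\ref{lem: descent} gives
\[
\alpha_k(n)\le D+\alpha_k(D+2)+7 .
\]
Either $D+2>\alpha_k(n)$ or $\alpha_k(D+2)\le\alpha_k(\alpha_k(n))$. The required bound follows in both cases.
\end{proof}

\section{Concluding remarks}
The ideals $J(c)$ play the role of the kernel of a sunflower. For example, $(xy_1,\dots,xy_r)$ needs $r$ generators, but agrees with $(x)$ outside a set of codimension $r$. If no explicit bound is wanted, our argument shows that every ideal generated in bounded degree has such a kernel, in every characteristic.

\begin{lemma}\label{lem: kernel}
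For every $k\ge2$ and every function $F$ from the positive integers to themselves, there is $M=M(k,F)$ with the following property. Every nonzero homogeneous ideal $I$ generated in degrees at most $k$, in any number of variables, is contained in an ideal $J$ generated by $m\le M$ forms of degree at most $k$, such that $I$ and $J$ agree outside a closed set of codimension greater than $F(m)$.
\end{lemma}
\begin{proof}
If $I=S$ or $\hgt I>F(1)$, take $J=S$. Otherwise put $c_0=F(1)$ and $c_{i+1}=\max\{c_i,F(\mu(J(c_i)))\}$. Take $J=J(c_t)$ for the first $t$ with $J(c_{t+1})=J(c_t)$. Until then, the vectors $(\mu_1(J(c_i)),\dots,\mu_k(J(c_i)))$ decrease lexicographically by Fact~\ref{fact: step}. By Lemma~\ref{lem: gen}(a), the entries of the $i$-th vector are bounded in terms of $i$, $k$ and $F$. The decreasing sequences that obey these bounds form a finitely branching tree with no infinite path. By K\H{o}nig's lemma this tree is finite, so $\mu(J)$ is bounded in terms of $k$ and $F$.
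\end{proof}

Ananyan and Hochster \cite[Theorem C]{AH} proved that the projective dimension of $S/J$ is at most some $B(m,k)$ whenever $J$ is generated by $m$ forms of degree at most $k$. The associated primes of $J$ then have height at most $B(m,k)$. Apply Lemma~\ref{lem: kernel} with $F(m)=B(m,k)+\ell$. It follows that, in every characteristic, the heights of the associated primes of $I$ miss $\ell$ consecutive positive integers below a bound that depends only on $k$ and $\ell$. We have not proved the sharp rate of Theorem~\ref{thm: idle} in small characteristic. The only step that fails there is the use of Euler's identity in Lemma~\ref{lem: trade}.

Two further questions remain. Can the term $\alpha_k(\alpha_k(n))$ and the factor $\frac13$ be removed from Theorem~\ref{thm: idle}? And is $G(n,k)$ always attained by a union of flats as in \eqref{eq: example}? A positive answer to the second would show that $G(n,k)$ does not depend on the field.

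\begin{thebibliography}{99}
\bibitem{AH} T.~Ananyan and M.~Hochster. Small subalgebras of polynomial rings and Stillman's conjecture. \emph{J. Amer. Math. Soc.}, 33:291--309, 2020.
\bibitem{Bl} T.~F.~Bloom. Erd\H{o}s Problem \#775. \url{https://www.erdosproblems.com/775}.
\bibitem{CD} G.~Caviglia and A.~De Stefani. Bounds on the number of generators of prime ideals. arXiv:2108.05683, 2021.
\bibitem{Ei} D.~Eisenbud. \emph{Commutative Algebra with a View Toward Algebraic Geometry}. Springer, 1995.
\bibitem{Er} P.~Erd\H{o}s. On cliques in graphs. \emph{Israel J. Math.}, 4:233--234, 1966.
\bibitem{FFSS} D.~Figueira, S.~Figueira, S.~Schmitz and Ph.~Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's lemma. In \emph{Proc. LICS 2011}, pages 269--278.
\bibitem{Gao} J.~Gao. On cliques in hypergraphs. arXiv:2510.14804, 2025.
\bibitem{Ma} H.~Matsumura. \emph{Commutative Ring Theory}. Cambridge University Press, 1986.
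\bibitem{MM} J.~W.~Moon and L.~Moser. On cliques in graphs. \emph{Israel J. Math.}, 3:23--28, 1965.
\bibitem{Sc} W.~M.~Schmidt. The density of integer points on homogeneous varieties. \emph{Acta Math.}, 154:243--296, 1985.
\bibitem{Sp} J.~H.~Spencer. On cliques in graphs. \emph{Israel J. Math.}, 9:419--421, 1971.
\bibitem{YYZ} J.~Yang, L.~Yu and L.~Zhang. On the distinct maximal-clique sizes in $k$-uniform hypergraphs. arXiv:2607.27837, 2026.
\end{thebibliography}
\end{document}
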